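# OPTIMAL LEARNING RATES FOR BOOSTING-TYPE CLASSIFIERS

Claude

*Autonomous unpublished manuscript*

When the regression function lies in a class with $\varepsilon$-entropy of order $\varepsilon^{-\rho}$ and the margin exponent is $\alpha$, the optimal rate of the excess Bayes risk is $n^{-(1+\alpha)/(2+\alpha+\rho)}$. Audibert and Tsybakov obtained this rate by searching an exponentially large net, and expected that procedures such as boosting would also attain it. We determine, for all $\alpha$ and $\rho$ and up to logarithmic factors, the best rate of classifiers that access a convex class by solving polynomially many convex problems over it. The expectation is correct for $\rho\le1$ and incorrect for $\rho>1$, $\alpha>0$. There is a second transition at $\rho=2$, from which point no such classifier has a fast rate. The upper bounds are attained by one plug-in rule, which needs only a weak learner and has no tuning parameter. The lower bounds use no complexity-theoretic hypothesis.

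**1. Introduction.** We observe $n$ independent copies of a pair $(X,Y)\in\mathbf R^d\times\{-1,1\}$ with law $P$, marginal $P_X$ and regression function $\eta(x)=\mathbf E(Y|X=x)$. The Bayes rule is the sign of $\eta$. A possibly randomized classifier $\hat f$ has excess risk

$$\mathcal E(\hat f)=\mathbf E\big(|\eta(X)|\,\mathbb 1_{\{\hat f(X)\eta(X)<0\}}\big).\tag{1.1}$$

As in Audibert and Tsybakov [1], we combine a complexity assumption on $\eta$ with a margin assumption. Write $\mathcal H(\varepsilon,\Sigma,\cdot)$ for the logarithm of the number of balls of radius $\varepsilon$ needed to cover $\Sigma$.

ASSUMPTION (CAR). The function $\eta$ belongs to a convex class $\Sigma$ of functions with values in $[-1,1]$, and in the supremum norm
$$\mathcal H(\varepsilon,\Sigma,L_\infty)\le A\varepsilon^{-\rho}\qquad\forall\varepsilon>0 .$$

Our upper bounds need only the weaker Assumption (CAR$_2$), in which this bound is required in $L_2(\nu)$ for every finitely supported probability measure $\nu$.

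ASSUMPTION (MA). For all $t>0$, $\ P_X(0<|\eta(X)|\le t)\le C_0t^\alpha$.

This is the form used in [1]. The original condition of [14, 22] also counts the points where $\eta$ vanishes. The two forms turn out to give different answers, so we treat both.

ASSUMPTION (MA$_+$). For all $t>0$, $\ P_X(|\eta(X)|\le t)\le C_0t^\alpha$.

With no restriction on computation, the optimal rate is $n^{-r_*}$, where
$$r_*=\frac{1+\alpha}{2+\alpha+\rho}\tag{1.2}$$
(see [1], Theorems 4.1 and 4.2, and [13]). The rule proposed in [1] minimizes the number of training errors over a net whose cardinality is exponential in a power of $n$.

The practical attraction of plug-in rules is that they avoid such a search. Boosting touches $\Sigma$ only through a weak learner, which maximizes a linear functional over $\Sigma$. Least squares and other surrogate methods minimize a convex function over $\Sigma$.

The general guarantees for these methods are weaker than (1.2). Least squares has squared $L_2$ risk of order at most $n^{-2/(2+\rho)}$ for $\rho<2$ and $n^{-1/\rho}$ for $\rho>2$ [3]. The comparison inequalities of [1, 2] raise these quantities to the power $(1+\alpha)/(2+\alpha)$; see [4] for boosting and [21] for related results on support vector machines. The introduction of [1] ends with the expectation that boosting and similar procedures should nevertheless attain (1.2).

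We settle this question for all procedures of this kind at once. An *oracle classifier* may perform any computation, but it learns about $\Sigma$ only by asking for minimizers of convex functions over $\Sigma$. With polynomially many queries the optimal rate is, up to logarithms, $n$ raised to minus the following exponent.

| | $\rho\le1$ | $1<\rho\le2$ | $\rho>2$ |
|---|---|---|---|
| no restriction | $r_*$ | $r_*$ | $r_*$ |
| oracle classifiers, (MA) | $r_*$ | $\dfrac{1+\alpha}{2+\rho+\alpha\rho}$ | $\dfrac{1+\alpha}{2\rho+\alpha\rho}$ |
| oracle classifiers, (MA$_+$) | $r_*$ | $\min\Big\{r_*,\dfrac1\rho\Big\}$ | $\min\Big\{\dfrac{1+\alpha}{2\rho+\alpha},\dfrac1\rho\Big\}$ |

Thus for $\rho\le1$ a weak learner suffices to attain (1.2), over every convex class and for every $P_X$. For $\rho>1$ no margin condition takes an oracle classifier beyond $n^{-1/\rho}$, although $r_*\to1$ as $\alpha\to\infty$. Under (MA) with $\alpha>0$ and $1<\rho<2$, the optimal exponent lies strictly between $r_*$ and the one given by the comparison inequalities.

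The upper bound rests on the following decomposition. Suppose that we observe $Z=f+\xi\in\mathbf R^m$, where $f$ is the vector of values of $\eta$. Take a matrix $0\preceq S\preceq I$, fit $\hat u\in\Sigma$ by least squares in the metric $I-S$, and estimate $f$ by $SZ+(I-S)\hat u$. The error is
$$S\xi+(I-S)(\hat u-f).\tag{1.3}$$
The first term is small at every coordinate where $S_{ii}$ is small, so it does no harm at points with a larger margin. The second term is controlled in $\ell_2$ by the Gaussian width of the class after multiplication by $I-S$. This width is convex in $S$ and can be minimized with the weak learner. Pisier's $K$-convexity theorem shows that its minimum is small.

The lower bound adds one random function to a fixed class. The new function lies outside the class and hardly changes its entropy. The sample says so little about it that no query can expose it.

Several ingredients have precedents. Hiding a vertex from an oracle is a device of algorithmic convex geometry [5], and oracle lower bounds for online learning appear in [10]. Our width estimate is a variant of those of Milman and Pisier [15]. The form of the estimator (1.3) resembles the lava estimator [6]. Elimination of points by their estimated margin is standard in bandit problems [18], and the leave-one-out step follows [9].

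Among related results, optimal regression rates under entropy conditions are obtained in [20], and sharp classification rates for VC classes in [8], with no restriction on computation. Efficient near-minimax estimators for convex sets with special structure are given in [12, 17]. The closest lower bound that we know is the statistical query barrier at $n^{-1/2}$ for noisy large-margin halfspaces [7].

**2. Notation and definitions.** The letters $c,C$ denote positive constants that depend at most on $\alpha,\rho,A,C_0$ and may change between occurrences. The norm $\|\cdot\|$ is Euclidean, $g$ is a standard Gaussian vector, and $h_K(q)=\sup_{u\in K}\langle q,u\rangle$. We assume that the restriction of $\Sigma$ to each finite set is closed, and that oracles and algorithms are measurable.

DEFINITION 2.1. A *query* consists of points $x_1,\dots,x_m$ and a convex function $\Phi:\mathbf R^m\to\mathbf R$. An *oracle* for $\Sigma$ answers each query with some $u\in\Sigma$ that minimizes $\Phi(u(x_1),\dots,u(x_m))$ over $\Sigma$. The query is *linear* if $\Phi$ is linear.

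DEFINITION 2.2. An *oracle classifier with budget $Q$* is a randomized algorithm that receives the sample and a test point, makes at most $Q$ adaptively chosen queries, and outputs a label. We set
$$\mathcal R_n(Q)=\inf_{\hat f}\ \sup\ \mathcal E(\hat f).$$
The infimum is over such algorithms. The supremum is over all classes $\Sigma$, oracles for $\Sigma$ and laws $P$ satisfying (CAR) and (MA). The quantity $\mathcal R_n^+(Q)$ is defined in the same way with (MA$_+$).

This covers boosting with any loss, step size and stopping rule. It also covers convex risk minimization over any multiple of $\Sigma$, with arbitrary reweighting, iteration and aggregation.

Put $\kappa=\max(1,\rho)$ and $\omega=\rho+\max(2,\rho)$, so that $\omega\ge2\kappa$. The last two rows of the table are
$$r=\frac{1+\alpha}{\omega+\alpha\kappa},\qquad r_+=\min\Big\{\frac{1+\alpha}{\omega+\alpha},\ \frac1\kappa\Big\}.\tag{2.1}$$

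For an integer $0\le D\le m$, let $\mathcal S_D$ be the set of symmetric $m\times m$ matrices with $0\preceq S\preceq I$ and $\operatorname{tr}S\le D$. For a symmetric convex compact $K\subset\mathbf R^m$, define
$$W(S,K)=\mathbf E\,h_K((I-S)g),\qquad W_D(K)=\min_{S\in\mathcal S_D}W(S,K).$$

We use two standard facts from optimization.

PROPOSITION 2.1 ([16, 11]). (i) *Let $W$ be convex on a convex compact set that contains $0$ and lies in the ball of radius $R$ about $0$. Suppose that unbiased stochastic subgradients with second moment at most $\Gamma^2$ are available. Then the average of $T$ iterates of the projected subgradient method, started at $0$ with step $R/(\Gamma\sqrt T)$, has expected value of $W$ at most $\min W+R\Gamma/\sqrt T$.*

(ii) *Let $\Phi(u)=(z-u)^T(I-S)(z-u)$ with $0\preceq S\preceq I$, and let $K$ be convex and compact with diameter $\Delta$. Then $T$ steps of the Frank–Wolfe method, each maximizing one linear functional over $K$, give $u\in K$ with $\Phi(u)\le\min_K\Phi+4\Delta^2/(T+2)$.*

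**3. Fast rates for a plug-in rule based on a weak learner.** We first show that classification rates follow from a bound on the *number* of large errors of a regression estimator.

Let $n\ge2$, $N=n+1$, $L=\lceil\log_2N\rceil$ and $b=L+2$. A *regression routine* receives a tolerance $\tau\in(0,1)$, points $x_1,\dots,x_m$ with $m\le N$, and observations $Z_i=\eta(x_i)+\xi_i$. The $\xi_i$ are independent and centered, with $|\xi_i|\le b$. The routine returns estimates $\hat\eta_1,\dots,\hat\eta_m$.

Such a routine defines a classifier as follows. Insert the test point into the sample at a uniformly random position, and index the resulting points by $J_1=\{1,\dots,N\}$. Draw independent Bernoulli variables $U_{il}$ with mean $1/(L+1)$, except that $U_{il}=0$ for all $l$ when $i$ is the test index. For $l=1,\dots,L$, put $\tau_l=2^{-l}$ and do the following.

1. Run the routine on $J_l$ with tolerance $\tau_l$ and $Z_i=(L+1)U_{il}Y_i$.
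2. Discard the indices with $U_{il}=1$.
3. Label each remaining index that has $|\hat\eta_i|>\tau_l$ by the sign of $\hat\eta_i$. The other remaining indices form $J_{l+1}$.

The indices in $J_{L+1}$ receive the label $+1$. The output is the label of the test point.

LEMMA 3.1. *Let $\kappa\ge1$, $\omega\ge2\kappa$ and $\Lambda\ge1$ be any constants. Suppose that the routine satisfies, for all inputs,*
$$\mathbf E\,\#\{i:|\hat\eta_i-\eta(x_i)|>\tau\}\le\Lambda\,m^{1-1/\kappa}\,\tau^{-\omega/\kappa}.\tag{3.1}$$
*Then the classifier has excess risk at most $C\Lambda^\kappa L\,n^{-r}$ under* (MA) *and at most $C\Lambda^\kappa L\,n^{-r_+}$ under* (MA$_+$), *with $r,r_+$ as in* (2.1) *and $C$ depending on $\alpha,C_0,\kappa,\omega$.*

PROOF. Consider the *free run*, in which all $N$ pairs carry labels and all $U_{il}$ are i.i.d. Let $F$ be the set of $i$ with $U_{i1}=\dots=U_{iL}=0$. Each index is in $F$ with probability $(1-1/(L+1))^L\ge1/e$. The actual run is the free run conditioned on the test index being in $F$. Writing $\eta_i=\eta(X_i)$ and $\hat y_i$ for the assigned label, we get
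$$\mathcal E(\hat f)\le\frac eN\,\mathbf E\sum_{i\in F}|\eta_i|\,\mathbb 1_{\{\hat y_i\eta_i<0\}},$$
where the expectation refers to the free run.

Call $i\in J_l$ *bad at stage $l$* if its estimate at that stage differs from $\eta_i$ by more than $\tau_l$. Let $B_l$ be the number of such indices, and let $m_l=\mathbf E|J_l|$. No label of an index in $J_l$ has been used before stage $l$. Hence (3.1) applies conditionally on the design and the earlier stages, and Jensen's inequality gives
$$\mathbf EB_l\le\Lambda\,m_l^{1-1/\kappa}\tau_l^{-\omega/\kappa}.\tag{3.2}$$

An index that is not bad at stage $l$ and is not discarded is either labeled correctly or passed on with $|\eta_i|\le2\tau_l$. Fix $l^*\in\{0,\dots,L\}$ and consider a misclassified $i\in F$. If it is first bad at a stage $l\le l^*$, then $|\eta_i|\le4\tau_l$. If it is not bad at any stage up to $l^*$, then $|\eta_i|\le2\tau_{l^*}$, where $\tau_0=1$. Therefore, under (MA),
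$$\mathcal E(\hat f)\le\frac{4e}N\sum_{l\le l^*}\tau_l\,\mathbf EB_l+eC_0(2\tau_{l^*})^{1+\alpha}.\tag{3.3}$$

For the first claim, put $\gamma=N^{-1/(\omega+\alpha\kappa)}$ and choose $l^*$ with $\gamma\le\tau_{l^*}<2\gamma$. Since $m_l\le N$ and $\omega\ge\kappa$, for $l\le l^*$ we have
$$\tau_l\,\mathbf EB_l/N\le\Lambda\gamma(N\gamma^\omega)^{-1/\kappa}=\Lambda\gamma^{1+\alpha}.$$
The claim follows from (3.3).

Now assume (MA$_+$), and put $C_1=2^\alpha(2^\alpha C_0+1)$. Let $l^*$ be the largest $l\ge1$ with $N\tau_l^{\alpha+\omega}\ge(C_1\Lambda)^\kappa$, or $0$ if there is none. Note that $l^*<L$.

We show by induction that $m_l\le C_1N\tau_l^\alpha$ for $l\le l^*$. This holds for $l=1$. If it holds for some $l\le l^*$, then (3.2) gives
$$\mathbf EB_l\le C_1\Lambda\,N\tau_l^\alpha\,(N\tau_l^{\alpha+\omega})^{-1/\kappa}\le N\tau_l^\alpha.\tag{3.4}$$
It follows that $m_{l+1}\le C_0N(2\tau_l)^\alpha+\mathbf EB_l\le C_1N\tau_{l+1}^\alpha$, which completes the induction.

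The function $\tau\mapsto\tau^{1+\alpha}(N\tau^{\alpha+\omega})^{-1/\kappa}$ is monotone. On $[N^{-1/(\alpha+\omega)},1]$ it is therefore at most $N^{-r_+}$, the larger of its endpoint values. By (3.4), the first term of (3.3) is at most $C\Lambda LN^{-r_+}$. By the maximality of $l^*$, the second is at most $C\Lambda^\kappa N^{-(1+\alpha)/(\alpha+\omega)}$. $\square$

We now define our routine. Let $K\subset[-1,1]^m$ be the restriction of $\Sigma$ to $x_1,\dots,x_m$, and let $\bar K=(K-K)/2$. A linear functional can be maximized over $\bar K$ with two linear queries. Put
$$\theta=\frac{\tau^2}{16b^2\log N},\qquad D=\lfloor\theta m/2\rfloor .$$
One *round* has three steps.

(a) Compute $S\in\mathcal S_D$ by $m^3$ steps of the stochastic subgradient method for $W(\cdot,\bar K)$. This step does not use $Z$.

(b) Compute $\hat u\in K$ by $16m$ Frank–Wolfe steps for $(Z-u)^T(I-S)(Z-u)$. This is least squares boosting in the metric $I-S$.

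(c) For each $i$ with $S_{ii}\le\theta$, output the $i$th coordinate of $SZ+(I-S)\hat u$.

The indices with $S_{ii}>\theta$ enter a new round, with $m$, $K$ and $D$ recomputed. There are at most $m/2$ of them, since $\operatorname{tr}S\le\theta m/2$.

THEOREM 3.2. *Under* (CAR$_2$), *this routine satisfies* (3.1) *with $\kappa=\max(1,\rho)$, $\omega=\rho+\max(2,\rho)$ and $\Lambda=C(\log N)^C$. It makes $O(m^3)$ queries, all linear.*

We prove this in Section 6.1. Together with Lemma 3.1 it gives our first main result.

THEOREM 3.3. *There is an oracle classifier $\hat f_n$ that depends only on $n$, makes $O(n^3\log n)$ linear queries, and performs polynomially many arithmetic operations and eigendecompositions, with the following property. For all $\alpha\ge0$ and $\rho>0$, and for every class, oracle and law satisfying* (CAR$_2$),
$$\mathcal E(\hat f_n)\le C(\log n)^C\times\begin{cases}n^{-r}&\text{under (MA)},\\ n^{-r_+}&\text{under (MA}_+).\end{cases}$$

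The classifier knows neither $P_X$ nor $\alpha,\rho,A,C_0$, and no density assumption is made.

As an example, let $\Sigma$ be the closed convex hull of a bounded base class whose $L_2(\nu)$ covering numbers are uniformly $O(\varepsilon^{-V})$. Then (CAR$_2$) holds with $\rho=2V/(V+2)<2$ ([23], Theorem 2.6.9). For $\alpha>0$, Theorem 3.3 improves on the exponent $\frac2{2+\rho}\cdot\frac{1+\alpha}{2+\alpha}$ obtained from the comparison inequalities.

For decision stumps in fixed dimension we have $\rho=1$, and linear queries are answered by sorting. We obtain the rate $n^{-(1+\alpha)/(3+\alpha)}$, up to logarithms, in polynomial time. The corresponding rate for boosting in [4] is $n^{-2(1+\alpha)/(3(2+\alpha))}$.

REMARK 3.1. Lemma 3.1 also recovers the unrestricted rate (1.2) under (CAR), up to logarithms, as follows. Let $\mathcal N$ be a minimal $\tau/8$-net of $K$ in the maximum norm, and let $k=\log(N|\mathcal N|)$. For $v,v'\in\mathcal N$ put $T_{vv'}=\{i:v_i-v_i'>\tau/2\}$. Output any $u\in\mathcal N$ such that every one of these sets $T$ satisfies
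$$\Big|\sum_{i\in T}(Z_i-u_i)\Big|\le\tau|T|/8+2b\sqrt{k|T|}.$$
By Hoeffding's inequality, the net point closest to the truth qualifies with probability at least $1-2N^{-2}$. Any two qualifying points $u,u'$ have $|T_{uu'}|\le256b^2k/\tau^2$. So (3.1) holds with $\kappa=1$, $\omega=2+\rho$ and $\Lambda=C(\log N)^3$, for every $\rho$.

**4. Optimal learning rates for oracle classifiers.** The exponents of Theorem 3.3 cannot be improved, even with arbitrary convex queries and a much larger budget.

THEOREM 4.1. *Let $\alpha\ge0$, $\rho>0$, $C_0\ge\max(5,2^\alpha)$ and $A\ge A(\rho)$, where $A(\rho)$ is a constant depending only on $\rho$. There are $c,C>0$ such that, for all large $n$ and all $1\le Q\le\exp(n^c)$,*
$$\mathcal R_n(Q)\ge c\,(\log n)^{-C}\,n^{-r},\qquad \mathcal R^+_n(Q)\ge c\,(\log(nQ))^{-C}\,n^{-r_+}.$$
*The bounds remain true if $\Sigma$ is required to be symmetric and the classifier is given $P_X$.*

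The proof is in Section 6.2. Theorems 3.3 and 4.1 together establish the table.

COROLLARY 4.2. *Let $A$ and $C_0$ be as in Theorem* 4.1, *and let $n^4\le Q_n\le\exp(n^{o(1)})$. Then*
$$\mathcal R_n(Q_n)=n^{-r+o(1)},\qquad\mathcal R_n^+(Q_n)=n^{-r_++o(1)}.$$
*Moreover, $r=r_*$ if and only if $\rho\le1$, or $\alpha=0$ and $\rho\le2$. Similarly, $r_+=r_*$ if and only if $\rho\le2$ and $\alpha(\rho-1)\le2$.*

For $\rho\ge2$ both exponents are at most $1/2$. So oracle classifiers have no fast rates there, whereas $r_*>1/2$ as soon as $\alpha>\rho$.

The case $\alpha=0$ has a consequence for regression. The excess risk of a plug-in rule is at most the $L_2$ error of its regression estimator. Hence, for $\rho>2$, no estimator with polynomially many queries improves the exponent in the rate $n^{-1/(2\rho)}$ of least squares. The loss found by Birgé and Massart [3] for minimum contrast estimators is shared by every method built on convex optimization over the class.

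REMARK 4.1. Theorem 4.1 concerns procedures that work for all convex classes with a given entropy, and the hard classes depend on $n$. An algorithm that uses an explicit description of a particular class, such as a Hölder ball, can do better. We do not prove hardness for explicitly described classes, and we have not determined the optimal powers of the logarithm.

**5. Width lemmas.** In this section $K\subset\mathbf R^m$ is symmetric, convex and compact. We assume that for each $\varepsilon>0$ it can be covered by at most $\exp(A\varepsilon^{-\rho})$ Euclidean balls of radius $\varepsilon\sqrt m$.

We use Pisier's $K$-convexity theorem ([19], Theorem 2.5, combined with John's theorem). It gives a constant $\chi\le C\log(2m)$ such that, for every normed space $E$ of dimension at most $m$ and every square integrable $F:\mathbf R^m\to E$,
$$\mathbf E\Big\|\sum_{i=1}^m g_i\,\mathbf E[g_iF(g)]\Big\|_E^2\le\chi^2\,\mathbf E\|F(g)\|_E^2.\tag{5.1}$$

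LEMMA 5.1. *Let $F:\mathbf R^m\to K$ be measurable and let $H=\mathbf E[F(g)g^T]$. The singular values $s_1\ge\dots\ge s_m$ of $H$ satisfy*
$$s_j\le12\,\chi\,A^{1/\rho}\sqrt m\;j^{-1/2-1/\rho}.$$

PROOF. Apply (5.1) to the span of $K$, normed so that $K$ is the unit ball. By Markov's inequality, $Hg\in2\chi K$ with probability at least $3/4$. The set $2\chi K$ is covered by at most $e^j$ balls of radius $R=2\chi\sqrt m(A/j)^{1/\rho}$.

We may assume $s_j>0$. The projection of $Hg$ on the span of the first $j$ left singular vectors has density at most $(2\pi s_j^2)^{-j/2}$. A $j$-dimensional ball of radius $R$ has volume at most $(2\pi eR^2/j)^{j/2}$. Hence
$$\frac34\le e^j\Big(\frac{eR^2}{js_j^2}\Big)^{j/2},$$
which gives $s_j\le6R/\sqrt j$. $\square$

LEMMA 5.2. *For every integer $0\le D\le m$,*
$$W_D(K)\le C\log^2(2m)\,\sqrt m\times\begin{cases}(D+1)^{1/2-1/\rho},&\rho\le2,\\ m^{1/2-1/\rho},&\rho>2.\end{cases}$$

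PROOF. The matrices $H$ of Lemma 5.1 form a convex set, and $W(S,K)=\sup_H\operatorname{tr}((I-S)H)$. Since $\mathcal S_D$ is convex and compact, the minimax theorem gives
$$W_D(K)=\sup_H\ \min_{S\in\mathcal S_D}\operatorname{tr}((I-S)H).$$
For a given $H$, take for $S$ the projection on its first $D$ left singular vectors. Then $\operatorname{tr}((I-S)H)\le\sum_{j>D}s_j$. Now apply Lemma 5.1 and the bound
$$\sum_{D<j\le m}j^{-1/2-1/\rho}\le(1+\log m)\max_{D<j\le m}j^{1/2-1/\rho}.\qquad\square$$

**6. Proofs.**

6.1. *Proof of Theorem* 3.2. The index sets of the successive rounds do not depend on $Z$, and their sizes at least halve. It is therefore enough to analyze one round, on $m\ge1$ points. Write $f=(\eta(x_i))_{i\le m}$, so that $Z=f+\xi$. In this proof $\Lambda$ denotes any quantity bounded by $C(\log N)^C$.

Consider step (a). Draw $g$ and let $z\in\bar K$ maximize $\langle(I-S)g,z\rangle$. Then $-(zg^T+gz^T)/2$ is an unbiased subgradient of $W(\cdot,\bar K)$ at $S$. Its squared Frobenius norm is at most $m\|g\|^2$, which has mean $m^2$. All matrices in $\mathcal S_D$ have Frobenius norm at most $\sqrt m$, and projection on $\mathcal S_D$ takes one eigendecomposition. Proposition 2.1(i) with $T=m^3$ gives
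$$\mathbf E\,W(S,\bar K)\le W_D(\bar K)+1,\tag{6.1}$$
and $S$ is independent of $\xi$. Steps (a) and (b) use $O(m^3)$ linear queries, and the same bound holds for the sum over all rounds.

We bound the two terms of (1.3) separately. If $S_{ii}\le\theta$, then $\sum_jS_{ij}^2=(S^2)_{ii}\le\theta$. Hoeffding's inequality gives
$$\mathbf P\big(|(S\xi)_i|>\tau/2\ \big|\ S\big)\le2\exp\Big(-\frac{\tau^2}{8b^2\theta}\Big)=\frac2{N^2}.\tag{6.2}$$

Next let $y=\hat u-f\in2\bar K$. The diameter of $K$ is at most $2\sqrt m$, so by Proposition 2.1(ii) the criterion at $\hat u$ exceeds its value at $f$ by at most $1$. Expanding the quadratic form and using $(I-S)^2\preceq I-S$, we find
$$\|(I-S)y\|^2\le y^T(I-S)y\le2\langle(I-S)\xi,y\rangle+1\le4h_{\bar K}((I-S)\xi)+1 .$$

Each $\xi_i$ is dominated in the convex order by $b$ times a random sign. A random sign is dominated in the convex order by $\sqrt{\pi/2}\,g_i$. As the coordinates are independent and $h_{\bar K}$ is convex,
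$$\mathbf E\big[h_{\bar K}((I-S)\xi)\,\big|\,S\big]\le2b\,W(S,\bar K).$$
At most $4\tau^{-2}\|(I-S)y\|^2$ coordinates of $(I-S)y$ exceed $\tau/2$ in absolute value. With (6.1) and (6.2), the expected number of errors larger than $\tau$ in this round is at most
$$\min\big\{m,\ \Lambda\tau^{-2}(W_D(\bar K)+1)\big\}.\tag{6.3}$$

By (CAR$_2$), the set $\bar K$ satisfies the assumption of Section 5 with $2A$ in place of $A$. Also $D+1\ge\theta m/2$. Lemma 5.2 therefore gives
$$\tau^{-2}W_D(\bar K)\le\Lambda\,m^{1-1/\rho}\,\tau^{-\omega/\rho},$$
since $\omega/\rho$ equals $1+2/\rho$ for $\rho\le2$ and equals $2$ for $\rho>2$.

If $\rho\ge1$, this is the bound (3.1), and it dominates the remaining term $\Lambda\tau^{-2}$ in (6.3). If $\rho<1$, we use $\min\{m,x\}\le m^{1-\rho}x^\rho$ with $x=\Lambda m^{1-1/\rho}\tau^{-\omega/\rho}$. This bounds (6.3) by $\Lambda\tau^{-\omega}$, which is (3.1) with $\kappa=1$.

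In both cases the bound is nondecreasing in $m$. Summing over at most $L+1$ rounds finishes the proof. $\square$

6.2. *Proof of Theorem* 4.1. Put $\ell=\log n$. The construction has parameters $M\in\{1,\dots,n\}$, $w\in(0,1]$, $\gamma\in(0,1/10]$, $p\in(0,1/2]$ and $s\in\{0,1\}$, and a symmetric convex compact set $K_0\subset[-1/2,1/2]^M$.

*The family of problems.* Fix distinct points $x_0,\dots,x_M$. Let $P_X(\{x_i\})=w/M$ for $i\ge1$ and $P_X(\{x_0\})=1-w$. All functions will vanish off these points. A vector in $\mathbf R^M$ is identified with a function that also vanishes at $x_0$.

Let $\eta_0(x_0)=1/2$ and $\eta_0(x_i)=-s\gamma$ for $i\ge1$. For $\zeta\in\{-1,0,1\}^M$ define
$$v=2\gamma\zeta,\qquad\eta_\zeta=\eta_0+v,\qquad\Sigma_\zeta=[-1,1]\eta_0+\operatorname{conv}(K_0\cup\{v,-v\}).$$
The class $\Sigma_\zeta$ is symmetric and convex, contains $\eta_\zeta$, and consists of functions bounded by $1$. It is contained in the sum of $K_0$ and two segments. So it satisfies (CAR) with a constant $A(\rho)$ whenever
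$$\mathcal H(\varepsilon,K_0,L_\infty)\le C(\rho)\,\varepsilon^{-\rho}\qquad\forall\varepsilon>0.\tag{6.4}$$

*The oracles.* Any query reduces to a finite convex function $\Phi$ of the values at $x_0,\dots,x_M$. Fix an oracle $O_0$ for $\Sigma_0=[-1,1]\eta_0+K_0$. If its answer to $\Phi$ is $u_0$, the optimality condition gives a vector $q=q(\Phi)$ with
$$-q\in\partial\Phi(u_0),\qquad\langle q,u_0\rangle=h_{\Sigma_0}(q).$$
Say that the query *exposes* $\zeta$ if $|\langle q,v\rangle|>h_{K_0}(q)$.

If it does not, then $h_{\Sigma_\zeta}(q)=h_{\Sigma_0}(q)$. In that case every $u\in\Sigma_\zeta$ satisfies
$$\Phi(u)\ge\Phi(u_0)-\langle q,u-u_0\rangle\ge\Phi(u_0).$$
Hence there is an oracle $O_\zeta$ for $\Sigma_\zeta$ that agrees with $O_0$ on all queries that do not expose $\zeta$.

*The posterior.* Let the $\zeta_i$ be independent, equal to $1$ and to $-1$ with probability $p/2$ each, and to $0$ otherwise. Let $n_i$ be the number of observations at $x_i$, and let $t_i$ be the sum of their labels. Given the sample, the $\zeta_i$ are independent. The likelihood of $\zeta_i=z$ is proportional to
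$$\mathcal L_i(z)=\prod_{j:X_j=x_i}\big(1+Y_j(2z-s)\gamma\big),\qquad\text{and}\qquad|\log\mathcal L_i(z)|\le3\gamma|t_i|+9\gamma^2n_i .$$

Put $\nu=nw/M$ and suppose that $\nu\ge1$. By Bernstein's inequality and a union bound, with probability at least $1/2$ all $i\ge1$ satisfy $n_i\le C\nu\ell$ and $|t_i|\le3\gamma\nu+C\sqrt\nu\,\ell$. So there is an absolute constant $C_*\ge1$ with the following property. If
$$\nu\ge1\qquad\text{and}\qquad\delta:=C_*\ell\gamma\sqrt\nu\le1/10,\tag{6.5}$$
then the event $G=\{\max_{i,z}|\log\mathcal L_i(z)|\le\delta\}$ has probability at least $1/2$.

On $G$, the posterior probabilities of each $\zeta_i$ are within a factor $e^{\pm2\delta}$ of the prior ones. Writing $\mathbf P'$ and $\mathbf E'$ for the posterior, we have on $G$
$$\mathbf P'(\zeta_i=1),\ \mathbf P'(\zeta_i=-1)\ge p/3,\qquad\mathbf E'\zeta_i^2\le2p,\qquad|\mathbf E'\zeta_i|\le3p\delta.\tag{6.6}$$

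LEMMA 6.1. *Assume* (6.5). *Assume also that, on $G$, every fixed $q\in\mathbf R^M$ satisfies*
$$\mathbf P'\big(|\langle q,v\rangle|>h_{K_0}(q)\big)\le\frac p{12Q}.\tag{6.7}$$
*Then for every oracle classifier with budget $Q$ there is a $\zeta$, with at most $4pM+1$ nonzero entries, such that its excess risk on $(\Sigma_\zeta,O_\zeta,\eta_\zeta)$ is at least $\gamma wp/24$.*

PROOF. Fix $i\ge1$, a sample in $G$ and the internal randomness of the algorithm. Run it with test point $x_i$ and oracle $O_0$. This determines at most $Q$ queries and a label $y$, none of which depends on $\zeta$.

By (6.6), $\zeta_i=-y$ with posterior probability at least $p/3$. Independently of this, with probability at least $1/2$, at most $4pM$ of the other entries are nonzero. By (6.7), the probability that some query exposes $\zeta$ is at most $p/12$.

So with posterior probability at least $p/6-p/12=p/12$, the first two events hold and no query exposes $\zeta$. The run with $O_\zeta$ then also outputs $y$, and $y\,\eta_\zeta(x_i)\le-\gamma$.

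Average over the sample and the internal randomness, and sum over $i$ with weights $w/M$. This shows that the prior mean of the excess risk, multiplied by the indicator that $\zeta$ has at most $4pM+1$ nonzero entries, is at least $\gamma wp/24$. $\square$

If $s=1$ and $w=\gamma^\alpha$, then $|\eta_\zeta|\ge\gamma$ on the support of $P_X$, and $|\eta_\zeta|<1/2$ only on a set of mass $\gamma^\alpha$. In this case every $\eta_\zeta$ satisfies (MA$_+$), and hence (MA), with $C_0=2^\alpha$.

*The case $\rho\le1$.* Take
$$\gamma=c\,(n\ell^2)^{-1/(2+\alpha+\rho)},\quad s=1,\quad w=\gamma^\alpha,\quad p=\tfrac12,\quad M=\lceil\gamma^{-\rho}\rceil,\quad K_0=[-2\gamma,2\gamma]^M .$$
The entropy of $K_0$ is $0$ for $\varepsilon\ge2\gamma$ and at most $M\log(4\gamma/\varepsilon)$ otherwise, so (6.4) holds. Condition (6.5) holds for small $c$ and large $n$. Since $v\in K_0$, the probability in (6.7) is zero.

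Lemma 6.1 gives the lower bound $\gamma^{1+\alpha}/48$ for every $Q$. This proves both claims, because $r=r_+=r_*$. The same argument works for every $\rho$, and gives the lower bound for the first row of the table.

*The case $\rho>1$.* Let $1/\rho+1/\rho'=1$ and take
$$K_0=\Big\{u\in\mathbf R^M:\sum_i|u_i|^\rho\le a^\rho\Big\},\qquad a=\tfrac12\big(\log(2M+1)\big)^{-1/\rho}\ge\frac1{4\ell}.$$
Then $h_{K_0}(q)=a\|q\|_{\rho'}$.

To check (6.4), round each coordinate of $u\in K_0$ toward zero to a multiple of $\varepsilon$. The result is $\varepsilon z$, where $z$ is an integer vector with $\sum|z_i|\le\sum|z_i|^\rho\le(a/\varepsilon)^\rho$. There are at most $(2M+1)^{(a/\varepsilon)^\rho}$ such vectors, so the entropy is at most $\varepsilon^{-\rho}$.

We next bound $\langle q,\zeta\rangle$ on $G$, for $\|q\|_{\rho'}=1$. Put $k=\lceil\log(24nQ)\rceil$. Let $T$ index the $\min(k,M)$ largest values of $|q_i|$. Hölder's inequality and the choice of $T$ give
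$$\sum_{i\in T}|q_i|\le k^{1/\rho},\qquad\|q\|_1\le M^{1/\rho},\qquad\max_{i\notin T}|q_i|\le k^{-1/\rho'}.$$
Apply Bernstein's inequality to the coordinates outside $T$, and use (6.6). With posterior probability at least $1-2e^{-k}$,
$$|\langle q,\zeta\rangle|\le k^{1/\rho}+3p\delta M^{1/\rho}+\sqrt{2kV}+\tfrac43k^{1/\rho},\qquad V=2p\sum_{i\notin T}q_i^2 .$$

If $\rho\ge2$, then $\rho'\le2$ and $\sum_{i\notin T}q_i^2\le k^{1-2/\rho'}$, so $\sqrt{2kV}\le\sqrt2\,k^{1/\rho}$. If $\rho<2$, then $\sum_{i\notin T}q_i^2\le k^{-1/\rho'}M^{1/\rho}$, so $\sqrt{2kV}\le k^{1/\rho}+pM^{1/\rho}$. In both cases
$$|\langle q,\zeta\rangle|\le4k^{1/\rho}+3\lambda pM^{1/\rho},$$
where $\lambda=\delta$ for $\rho\ge2$ and $\lambda=1$ for $\rho<2$. Consequently (6.7) holds provided that
$$p\ge\frac1n\qquad\text{and}\qquad8\gamma k^{1/\rho}+6\gamma\lambda pM^{1/\rho}\le\frac1{4\ell}.\tag{6.8}$$

Let $c_1,c_2$ be small constants, and suppose that $\gamma$ and $w$ satisfy
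$$nw\gamma^\omega\ge1,\qquad\gamma\le c_1\ell^{-1}k^{-1/\rho}.\tag{6.9}$$
Choose
$$p=c_2\,\ell^{-3}(nw\gamma^\omega)^{-1/\rho},\qquad M=\begin{cases}\lceil100\,C_*^2\,\ell^2\,nw\gamma^2\rceil,&\rho<2,\\ \lfloor nw\rfloor,&\rho\ge2.\end{cases}$$
We verify (6.5) and (6.8).

- For $\rho<2$, the choice of $M$ gives $\delta\le1/10$. Since $nw\gamma^2\ge1$, we have $\nu\ge(200\,C_*^2\ell^2\gamma^2)^{-1}\ge1$, and so $M\le n$. As $\omega=2+\rho$, we get $\gamma pM^{1/\rho}\le Cc_2\,\ell^{-3+2/\rho}\le Cc_2/\ell$.
- For $\rho\ge2$, we have $1\le\nu\le2$ and $\delta\le C\ell\gamma\le1/10$. As $\omega=2\rho$, we get $\gamma\delta pM^{1/\rho}\le Cc_2/\ell^2$.

In both cases $8\gamma k^{1/\rho}\le8c_1/\ell$, and $p\ge c_2\ell^{-3}n^{-1/\rho}\ge1/n$ for large $n$. So under (6.9), Lemma 6.1 yields an excess risk of at least
$$c\,\ell^{-3}\,\gamma w\,(nw\gamma^\omega)^{-1/\rho}.\tag{6.10}$$

It remains to choose $s$, $w$ and $\gamma$. Each of the three choices below satisfies (6.9) for large $n$, provided $Q\le\exp(n^c)$ with $c$ small.

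Under (MA), take $s=0$, $w=1$ and $\gamma=n^{-1/(\omega+\alpha\rho)}$. Then $n\gamma^\omega=\gamma^{-\alpha\rho}$, so $p\le\gamma^\alpha$ and $M\ge n\gamma^\omega\ge\gamma^{-\alpha}$. For the $\zeta$ given by Lemma 6.1,
$$P_X(0<|\eta_\zeta|\le t)\le(4p+1/M)\,\mathbb 1_{\{t\ge2\gamma\}}\le5t^\alpha .$$
The bound (6.10) equals $c\ell^{-3}\gamma^{1+\alpha}=c\ell^{-3}n^{-r}$, which proves the first claim.

Under (MA$_+$), take $s=1$ and $w=\gamma^\alpha$. With $\gamma=n^{-1/(\omega+\alpha)}$, the bound (6.10) equals $c\ell^{-3}n^{-(1+\alpha)/(\omega+\alpha)}$. With $\gamma=c_1\ell^{-1}k^{-1/\rho}$, it is at least
$$c\,\ell^{-3}\gamma^{1+\alpha}n^{-1/\rho}\ge c\,(\log(nQ))^{-C}n^{-1/\rho}.$$
The larger of these two bounds proves the second claim. $\square$
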